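\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cc}{{\mathfrak c}}

\begin{document}

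\title{Congruent families without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwachh\"ofer, Ay, Jost and L\^e proved that a continuous family of $n$-tensors on
$r$-th powers of finite measures which is invariant under congruent Markov morphisms
is generated by the canonical tensors. We classify the invariant families with no
continuity or measurability hypothesis. Their conclusion persists if and only if
$1/r\notin\{1,\dots,n\}$, and at the remaining exponents all further invariant tensors
are built from singular traces on $L^1$. The classification holds for every
rearrangement invariant space of scores, and it already follows from invariance at a
single measure under bijective statistics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Information geometry studies families of measures on a sample space $\Om$ by means of
tensors which do not change when $\Om$ is transformed without loss of information.
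If a tangent vector at a finite measure $\mu$ is represented by its {\em score}, the
logarithmic derivative of the density, then the basic examples are the
{\em canonical tensors}
\begin{equation}\label{eq:tau}
\tau^m_\mu(f_1,\dots,f_m):=\int_\Om f_1\cdots f_m\;d\mu .
\end{equation}
For $m=2$ this is the {\em Fisher metric}, and for $m=3$ the {\em Amari--Chentsov tensor}.
On finite sample spaces, the characterization of these tensors by invariance under
congruent Markov morphisms goes back to Chentsov \cite{Chentsov} and Campbell
\cite{Campbell}. Ay, Jost, L\^e and Schwachh\"ofer extended it to infinite sample
spaces in \cite{AJLS}, and to all degrees in \cite{SAJL}. The latter paper works on the
space $\Mm^r(\Om)$ of $r$-th powers of finite measures, $0<r\le1$, where the scores range
over $L^{1/r}(\Om,\mu)$. Its main theorem says that every continuous invariant family
of $n$-tensors is algebraically generated by the $\tau^m$ with $m\le 1/r$.

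Continuity enters that proof twice: in passing from the rational points of a simplex to
all of its points, and in passing from step functions to arbitrary scores. As long as
only finite sample spaces are considered, it cannot be omitted (Example~\ref{ex:hamel}).
The question we address is what invariance alone implies when all sample spaces are
admitted.

To state the answer, call a linear functional on a space of random variables a
{\em trace} if its value depends only on the law of its argument. Call a multilinear
form a {\em multitrace} if its value depends only on the individual laws of its arguments.
The expectation is a trace, and a product of traces is a multitrace. We write $\cc$ for
the cardinality of $\R$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $r\in(0,1]$ and $k:=1/r$. Consider families $(\Theta_\mu)$ consisting of
one $n$-linear form on $L^k(\Om,\mu)$ for each nonzero finite measure $\mu$ on each
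measurable space $\Om$. No regularity is assumed, either in $\mu$ or in the arguments.
\begin{enumerate}
\item A family is invariant under congruent Markov morphisms if and only if
\[
\Theta_\mu(f_1,\dots,f_n)=\sum_{\bP}\Phi_{\bP,\|\mu\|}
\Big(\prod_{a\in P_1}f_a,\;\dots,\;\prod_{a\in P_l}f_a\Big).
\]
Here $\bP=\{P_1,\dots,P_l\}$ runs over the partitions of $\{1,\dots,n\}$ into blocks of
at most $k$ elements, and the $\Phi_{\bP,t}$, $t>0$, are uniquely determined multitraces
on $L^{k/|P_1|}\times\dots\times L^{k/|P_l|}$, laws being taken with respect to
$\mu/\|\mu\|$.
\item If $k\notin\{1,\dots,n\}$, then every invariant family is algebraically generated
by the canonical tensors $\tau^m$, $m\le k$.
\item If $k\in\{1,\dots,n\}$, then every invariant family is uniquely the sum of one
which is algebraically generated by the canonical tensors and one which is
{\em singular}, that is, vanishes on bounded scores. The singular invariant families form
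a space of dimension $2^{\cc}$.
\item Every $n$-linear form on $L^k[0,1]$ which is invariant under the measure preserving
automorphisms of $[0,1]$ belongs to an invariant family, and hence has the form in (1).
\end{enumerate}
\end{theorem}

Under the continuity hypothesis of \cite{SAJL} the singular part vanishes, so that their
main theorem is recovered (Corollary~\ref{cor:continuous}). For probability measures the
exceptional pairs $(k,n)$ are slightly different, and we list them in
Corollary~\ref{cor:singular}. In particular, Chentsov's theorem for Riemannian metrics
holds on square integrable scores with no regularity hypothesis, whereas for indefinite
$2$-tensors it does not (Corollary~\ref{cor:chentsov}).

We shall in fact prove the classification with $L^k$ replaced by an arbitrary
rearrangement invariant space of integrable functions, which need not carry a norm
(Theorem~\ref{thm:classif}). A necessary and sufficient condition for all invariant
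families to be generated by the canonical tensors follows. It is satisfied by the
exponential Orlicz space, the tangent space of the manifold of Pistone and Sempi
\cite{PS}. Step functions are not dense in that space, so approximation from finite
sample spaces does not reach it even for norm continuous tensors.

Let us compare this with earlier work. Other characterizations of the Fisher metric use
different invariance axioms, together with a regularity assumption: monotonicity in
L\^e \cite{Le}, diffeomorphism invariance on smooth densities in Bauer, Bruveris and
Michor \cite{BBM}, and invariance on exponential families in Dowty \cite{Dowty}. In Banach
space theory, the {\em continuous} polynomials invariant under automorphisms of $[0,1]$
were described on $L^k$ by Nemirovskii and Semenov \cite{NS}, on separable rearrangement
invariant spaces by Gonz\'alez, Gonzalo and Jaramillo \cite{GGJ}, and on $L^\infty$ by
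Galindo, Vasylyshyn and Zagorodnyuk \cite{GVZ}. By polarization, Theorem~\ref{thm:main}
shows that such a polynomial of degree $n$ on real $L^k[0,1]$ is automatically continuous
unless $k\in\{1,\dots,n\}$. The same holds for $k=\infty$ by Corollary~\ref{cor:tame}.

Without continuity, it is the case $n=1$ which is known. Invariant linear functionals were
studied by Kwapie\'n \cite{Kwapien} (see \cite{BBS} for a complete proof of his theorem on
$L^\infty$) and by Figiel and Kalton \cite{FK}; see also Dykema and Kalton \cite{DK}.
Their dyadic description follows an idea of Pietsch, for which we refer to \cite{LU}.
The description of traces in Section~\ref{sec:one}, including the existence of singular
traces on $L^1$, belongs to this theory and is not claimed as new. We prove it because
our tools do so quickly. What we add is the reduction of every degree $n$ to degree one.
It uses the induction over partitions from \cite{SAJL}, but replaces both limiting
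arguments by exact identities.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the setting. In
Section~\ref{sec:law} we show, by adding noise to the scores, that an invariant tensor
depends only on their joint law. Section~\ref{sec:one} contains the lemma which takes the
place of continuity, and treats degree one. The general classification is proved in
Section~\ref{sec:general}. In Section~\ref{sec:powers} we specialize it to powers of
measures and obtain Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Spaces of scores}

Random variables are real valued and are identified if they agree almost surely. We write
$f\sim g$ if two random variables or vectors have the same law, and $f^*$ for the
decreasing rearrangement of $|f|$ on $(0,1)$. Lebesgue measure on $[0,1]$ is denoted by
$\lambda$.

\begin{definition}
A {\em symmetric space} is a linear space $F$ of measurable functions on $(0,1)$ which
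contains the constants, and such that $g\in F$ and $f^*\le g^*$ imply $f\in F$. For a
probability space $(\Om,\mu)$ we let $F(\mu):=\{f\mid f^*\in F\}$, and we write
$f\in F$ for $f\in F(\mu)$. If $F\subset L^1$, then $F_0:=\{f\in F\mid \E f=0\}$.
\end{definition}

If $f\in F$, then $t\mapsto f^*(t/2)$ lies in $F$, since it has the same law as a sum of
two disjointly supported copies of $f^*\one_{(0,1/2)}$. As
$(f+g)^*(t)\le f^*(t/2)+g^*(t/2)$, each $F(\mu)$ is a linear space containing
$L^\infty(\mu)$. For $m\in\N$ we put
\[
F^{(m)}:=\{g\mid |g|^{1/m}\in F\}.
\]
This is a symmetric space, and its elements are exactly the products of $m$ elements of
$F$. For instance, $(L^k)^{(m)}=L^{k/m}$.

\subsection{Congruent families}

A Markov kernel $K:\Om\to\Pp(\Om')$ maps a finite signed measure $\mu$ to
$K_*\mu:=\int K(\om)\,d\mu(\om)$. It is {\em congruent} with respect to a statistic, that
is, a measurable map $\kappa:\Om'\to\Om$, if $\kappa_*K(\om)=\delta_\om$ for all $\om$.
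In this case any measurable $f$ satisfies $f\circ\kappa=f(\om)$ almost surely with respect
to $K(\om)$, whence
\begin{equation}\label{eq:score}
K_*(f\mu)=(f\circ\kappa)\,K_*\mu\qquad\mbox{for }f\in L^1(\mu).
\end{equation}

In \cite{SAJL}, the tangent space of $\Mm^r(\Om)$ at $\mu^r$ consists of the elements
$f\mu^r$ with $f\in L^{1/r}(\mu)$. That of the subset $\Pp^r(\Om)$ of powers of probability
measures is given by the further condition $\E f=0$. By \eqref{eq:score}, the formal
derivative of a congruent Markov morphism used there is $f\mapsto f\circ\kappa$. Thus, the
following is the invariance condition of \cite{SAJL}, with continuity left out.

\begin{definition}\label{def:congruent}
Let $F\subset L^1$ be a symmetric space, and let $V=F$ or $V=F_0$. A {\em congruent family
of $n$-tensors on $V$} assigns to each probability space $(\Om,\mu)$ an $n$-linear form
$\Theta_\mu$ on $V(\mu)$, in such a way that
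\begin{equation}\label{eq:congruent}
\Theta_{K_*\mu}(f_1\circ\kappa,\dots,f_n\circ\kappa)=\Theta_\mu(f_1,\dots,f_n)
\end{equation}
whenever $K$ is a $\kappa$-congruent Markov kernel.
\end{definition}

Markov morphisms preserve the total mass $\|\mu\|$. An invariant family on $\Mm^r$ is
therefore the same as an arbitrary collection, indexed by $t>0$, of congruent families
$\mu\mapsto\Theta_{t\mu}$ on $L^{1/r}$. An invariant family on $\Pp^r$ is a single
congruent family on $L^{1/r}_0$. For this reason all measures are probability measures
until Section~\ref{sec:powers}. A form on $F_0$ extends to $F$ by
\begin{equation}\label{eq:center}
(f_1,\dots,f_n)\longmapsto\Theta(f_1-\E f_1,\dots,f_n-\E f_n),
\end{equation}
and this extension preserves each invariance property considered below.

\subsection{Traces and partitions}

A family of $n$-linear forms on $V$, one for each probability space, is {\em law invariant}
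if its value depends only on the joint law of $(f_1,\dots,f_n)$. Every law on $\R^n$ is
realized on $[0,1]$, so such a family is determined by its member at $\lambda$. When
working with it we omit the measure from the notation, and we freely enlarge the
probability space by independent random variables.

For $V$ a symmetric space or its centered part, put
\[
H(V):=V(\lambda)\big/\operatorname{span}\{f-g\mid f\sim g\}.
\]
Every random variable $f\in V$ has a class $[f]\in H(V)$, which depends linearly on $f$ and
only on its law. The traces on $V$ are the linear functionals on $H(V)$. The multitraces on
$V_1\times\dots\times V_l$ are the linear functionals on the algebraic tensor product
$H(V_1)\otimes\dots\otimes H(V_l)$. If $F\subset L^1$, then centering shows that
\begin{equation}\label{eq:split}
H(F)=\R[1]\oplus H(F_0).
\end{equation}
If $B$ is an event of probability $1/l$ independent of $f$, then $f$ is a sum of $l$ random
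variables with the law of $f\one_B$. Hence
\begin{equation}\label{eq:thin}
[f\one_B]=l^{-1}[f].
\end{equation}

Let ${\bf Part}(n)$ be the set of partitions $\bP=\{P_1,\dots,P_l\}$ of $\{1,\dots,n\}$,
with blocks listed in the order of their least elements. We write $\bQ\le\bP$ if $\bQ$
refines $\bP$. For a block $P$ let $f_P:=\prod_{a\in P}f_a$. If $F\subset L^{|P_j|}$ for all
$j$, we set
\[
\tau^{\bP}_\mu(f_1,\dots,f_n):=\prod_{j=1}^l\int_\Om f_{P_j}\,d\mu .
\]
A family is {\em algebraically generated by the canonical tensors} if it is a linear
combination of these $\tau^\bP$. For finite measures, the coefficients are functions
$a_\bP(\|\mu\|)$ of the total mass. The normalization of \cite{SAJL} differs from ours by
the constant factor $r^{-n}$.

\section{Congruent families and law invariance}\label{sec:law}

A law invariant family is congruent, because $\kappa_*K_*\mu=\mu$. In this section we prove
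the converse, and then a stronger statement on $[0,1]$. For $f=(f_1,\dots,f_n)$ and
$S\subset\{1,\dots,n\}$, let $f^S$ be obtained from $f$ by replacing the components outside
$S$ by $0$. Writing $f_a=(f_a+\eta_a)-\eta_a$, we get for every $n$-linear form $\theta$ and
every bounded random vector $\eta$
\begin{equation}\label{eq:noise}
\theta(f)=\sum_S(-1)^{n-|S|}\,\theta(\eta+f^S).
\end{equation}
In both proofs we choose $\eta$ so that the vectors $\eta+f^S$ behave better than $f$. By
\eqref{eq:center} we may assume that $V=F$.

\begin{proposition}\label{prop:law}
Every congruent family is law invariant.
\end{proposition}

On a general measurable space, conditional distributions given $f$ need not exist. After
adding noise, they are supplied by Bayes' formula.

\begin{proof}
Fix $(\Om,\mu)$ and everywhere defined representatives of $f_1,\dots,f_n$. Let $\lambda_Q$ be
the uniform distribution on $Q:=[0,1]^n$, regarded as a measure on $\R^n$. Put
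$\Om':=\Om\times\R^n$ and $\mu':=\mu\otimes\lambda_Q$, and let $\eta$ be the second
coordinate. The kernel $\om\mapsto\delta_\om\otimes\lambda_Q$ is congruent with respect to
the first projection, so that $\Theta_\mu(f)=\Theta_{\mu'}(f)$.

Fix $S$ and let $u:=\eta+f^S:\Om'\to\R^n$. Its law $\nu_S$ depends only on the law of $f$,
and it has the Lebesgue density $q(y)=\int\one_Q(y-f^S(\om))\,d\mu(\om)$. For $q(y)>0$ define
\[
K(y;A):=\frac1{q(y)}\int_\Om \one_A\big(\om,y-f^S(\om)\big)\,
\one_Q\big(y-f^S(\om)\big)\,d\mu(\om),
\]
and for $q(y)=0$ let $K(y;A):=\int\one_A(\om,y-f^S(\om))\,d\mu(\om)$. By Fubini's theorem,
$K:\R^n\to\Pp(\Om')$ is a Markov kernel with $K_*\nu_S=\mu'$. By construction,
$u_*K(y)=\delta_y$ for every $y$. Hence \eqref{eq:congruent} gives
$\Theta_{\mu'}(u)=\Theta_{\nu_S}(y_1,\dots,y_n)$, where the $y_a$ are the coordinate
functions. This number depends only on the law of $f$, and by \eqref{eq:noise} so does
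$\Theta_\mu(f)$.
\end{proof}

An {\em automorphism} of $[0,1]$ is a measure preserving Borel bijection, defined up to null
sets. Functions with the same law, such as $x$ and $2x \bmod 1$, need not differ by an
automorphism. Nevertheless, the following holds.

\begin{proposition}\label{prop:aut}
Let $\theta$ be an $n$-linear form on $V(\lambda)$ such that
$\theta(f_1\circ T,\dots,f_n\circ T)=\theta(f_1,\dots,f_n)$ for all automorphisms $T$. Then
$\theta(f)$ depends only on the joint law of $f$.
\end{proposition}

\begin{proof}
Call $u:[0,1]\to\R^n$ {\em diffuse} if the conditional distributions of the point $x$ given
$u$ are almost surely atomless. We use two standard facts.

First, diffuse vectors with the same law $\nu$ differ by an automorphism; this goes back to
Rokhlin. Indeed, let $G(\cdot\mid y)$ be the conditional distribution function. Then
$x\mapsto(u(x),G(x\mid u(x)))$ carries $\lambda$ to $\nu\otimes\lambda$, and it is inverted
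almost surely by the conditional quantile function. Second, $u$ is diffuse if there is a
random element $s$ with atomless law $\sigma$ such that the law of $(s,u)$ is absolutely
continuous with respect to $\sigma\otimes\rho$ for some $\sigma$-finite measure $\rho$. For
then the conditional distributions of $s$ given $u$ have densities with respect to $\sigma$.

Identify $[0,1]$ with $X:=\{0,1\}^\N$ by binary expansion, and let $\pi(x):=(x_2,x_4,\dots)$.
Every $f\circ\pi$ is diffuse, being independent of the odd digits. Thus, the $n$-linear form
$\theta'(f):=\theta(f\circ\pi)$ depends only on the law of $f$, and it agrees with $\theta$
on diffuse vectors. By \eqref{eq:noise}, $\theta=\theta'$ follows if for each $f$ we find a
bounded $\eta$ such that all $\eta+f^S$ are diffuse.

We use the maximum norm on $\R^n$. By Lusin's theorem there are compact sets
$C_1\subset C_2\subset\dots$ in $X$, with $\lambda(C_i)\to1$, on which $f$ is continuous.
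Choose integers $j_1<j_2<\dots$ with $j_{i+1}>j_i+n$ such that
\begin{equation}\label{eq:lusin}
|f(x)-f(x')|\le\tfrac12\,4^{-i}\quad
\mbox{if $x,x'\in C_i$ agree in their first $j_i$ digits.}
\end{equation}
Put $\eta_a(x):=\sum_{i\ge1}2^{-i}x_{j_i+a}$ for $a=1,\dots,n$, and let $s(x)$ be the infinite
sequence of digits not used here. Up to null sets, $(s,\eta)$ identifies $X$ with
$\{0,1\}^\N\times Q$ and its product measure. Let
\[
A_m:=\big\{x\in C_m\mid \operatorname{dist}(\eta_a(x),2^{-i}\Z)\ge4^{-i}
\mbox{ for all $a$ and all $i\ge m$}\big\}.
\]
The complement of $A_m$ has measure at most
$\lambda(X\setminus C_m)+2n\sum_{i\ge m}2^{-i}$, which tends to $0$. Split $A_m$ into finitely
many pieces according to the digits $x_{j_i+a}$ with $i<m$.

Suppose that $x\ne x'$ lie in the same piece and $s(x)=s(x')$. Let $i\ge m$ be minimal such
that $x_{j_i+a}\ne x'_{j_i+a}$ for some $a$. A point of $2^{-i}\Z$ lies between $\eta_a(x)$ and
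$\eta_a(x')$, so $|\eta(x)-\eta(x')|\ge4^{-i}$. Moreover, \eqref{eq:lusin} applies to $x$ and
$x'$. Hence $u:=\eta+f^S$ satisfies
\[
|u(x)-u(x')|\ge\tfrac12|\eta(x)-\eta(x')|.
\]
For almost every fixed $s$, the cube $Q$ is therefore covered up to a null set by countably
many sets on which $\eta\mapsto u$ has a Lipschitz inverse. Lipschitz maps in $\R^n$ preserve
Lebesgue null sets, so the conditional law of $u$ given $s$ is absolutely continuous. By the
second fact above, $u$ is diffuse.
\end{proof}

\section{Congruent families of degree one}\label{sec:one}

In this section $F$ is any symmetric space, not necessarily contained in $L^1$. We begin with
the lemma which replaces approximation by step functions throughout the paper. Its proof is a
form of the Eilenberg swindle.

\begin{lemma}\label{lem:swindle}
Fix the law of a random vector $Z$. Suppose that a real number $D(h)$ is assigned to every
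pair $(h,Z)$ with $0\le h\le1$, on any probability space, such that
\begin{enumerate}
\item $D(h)$ depends only on the joint law of $(h,Z)$;
\item $D(h+h')=D(h)+D(h')$ whenever $h+h'\le1$;
\item $D(\one_A)=0$ for every event $A$.
\end{enumerate}
Then $D=0$.
\end{lemma}

\begin{proof}
Define $T:[0,1]\to[0,1]$ by $Tx:=2x-\one_{\{x\ge1/2\}}$. We have $D(h/2)=D(h)/2$ by (2), and
$h=\frac12Th+\frac12\one_{\{h\ge1/2\}}$. Thus,
\[
D(Th)=2D(h).
\]
If $B$ is an event of probability $1/2$ independent of $(h,Z)$, then
$(h\one_B,Z)\sim(h\one_{B^c},Z)$, whence $D(h\one_B)=D(h)/2$.

Now let $N$ be independent of $(h,Z)$ with $\Prob(N=j)=2^{-j-1}$ for $j\ge0$, and put
$g:=T^Nh$. Let $B$ be an event of probability $1/2$ independent of $(h,Z,N)$. Then
\[
(g\one_{\{N\ge1\}},Z)\sim((Tg)\one_B,Z),
\]
since both laws are the mixture of the law of $(0,Z)$ with weight $1/2$ and the laws of
$(T^jh,Z)$, $j\ge1$, with weights $2^{-j-1}$. Therefore
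\[
D(g)=D(h\one_{\{N=0\}})+D(g\one_{\{N\ge1\}})=\tfrac12D(h)+\tfrac12D(Tg)=\tfrac12D(h)+D(g),
\]
and $D(h)=0$.
\end{proof}

\begin{lemma}\label{lem:cond}
Let $w\in F$ be measurable with respect to a $\sigma$-algebra $\Gg$ of events, and let $h$ be
bounded. Then $[hw]=[\E(h\mid\Gg)\,w]$ in $H(F)$.
\end{lemma}

\begin{proof}
We may assume that $0\le h\le1$. Let $\phi$ be a trace, let $U$ be an independent uniform
variable on $[0,1]$, and put $D(h):=\phi(hw)-\phi(\one_{\{U<h\}}w)$. Conditions (1) and (3) of
Lemma~\ref{lem:swindle} are clear for $Z=w$. Condition (2) holds because
$\one_{\{h\le U<h+h'\}}w\sim\one_{\{U<h'\}}w$. Thus, $[hw]=[\one_{\{U<h\}}w]$. The last random
variable lies in a Borel set $A\not\ni0$ with probability $\E(h\one_{\{w\in A\}})$. Its law is
therefore unchanged if $h$ is replaced by $\E(h\mid\Gg)$.
\end{proof}

For $f\ge0$ let $R_f(t):=\int_t^1f^*$, with $R_f(t):=0$ for $t\ge1$. Let $L^0$ be the space of
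all measurable functions on $(0,1)$.

\begin{proposition}\label{prop:traces}
There is a linear map $J:H(F)\to L^0/F$ which sends $[f]$, for $f\ge0$, to the class of
$t\mapsto R_f(t)/t$. This map is injective.
\end{proposition}

\begin{proof}
For $f\ge0$ on $[0,1]$ we have $R_f(t)=\inf\{\int_{A^c}f\,d\lambda\mid\lambda(A)\le t\}$. If
also $g\ge0$, it follows that $R_{f+g}(2t)\le R_f(t)+R_g(t)\le R_{f+g}(t)$, and so
\[
0\le R_{f+g}(t)-R_f(t)-R_g(t)\le t\,(f+g)^*(t).
\]
Thus, the class of $R_f(t)/t$ modulo $F$ is additive and positively homogeneous in $f\ge0$. It
extends to a linear map on $F(\lambda)$ which depends only on the law, and this defines $J$.

For injectivity, let $f,g\ge0$ in $F$, put $\rho:=R_f-R_g$, and assume that $\rho(t)/t$ lies in
$F$. Define $N$ on $(0,1)$ by $N(t):=j$ for $2^{-j-1}\le t<2^{-j}$. The function
$w:=1+f^*(2^{-N-1})$ satisfies $f^*(t)\le w(t)\le1+f^*(t/2)$. Lemma~\ref{lem:cond} with
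$h=f^*/w$ gives $[f]=[f^*]=[\E(f^*\mid N)]$, where the conditional expectation is the average
over each dyadic interval. The same holds for $g$. With $b_j:=\rho(2^{-j-1})$, so that
$b_{-1}=0$, we obtain
\[
[f]-[g]=[\beta-\beta'],\qquad\mbox{where}\quad
\beta:=2^{N+1}b_N,\quad\beta':=2^{N+1}b_{N-1}.
\]
Now $|\beta(t)|\le2|\rho(t)|/t+f^*(t/2)+g^*(t/2)$, so $\beta\in F$. Moreover,
$\beta'\sim2\beta\one_B$ for an independent event $B$ of probability $1/2$. By \eqref{eq:thin},
$[\beta']=[\beta]$, whence $[f]=[g]$.
\end{proof}

\begin{definition}
A symmetric space $F\subset L^1$ is {\em tame} if $t^{-1}\int_0^tf^*$ lies in $F$ for all
$f\in F$. A symmetric space $F\not\subset L^1$ is {\em tame} if $t^{-1}\int_t^1f^*$ lies in $F$
for all $f\in F$.
\end{definition}

\begin{corollary}\label{cor:traces}
\begin{enumerate}
\item A symmetric space $F\subset L^1$ is tame if and only if all its traces are multiples of
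$\E$. A symmetric space $F\not\subset L^1$ is tame if and only if it has no nonzero trace.
\item $L^q$ is tame for all $q\in(0,\infty]$ with $q\ne1$.
\item $H(L^1_0)$ has dimension $\cc$. For $0\le f\in L^1$, the identity $[f]=(\E f)[1]$ holds in
$H(L^1)$ if and only if $\E(f\log^+f)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $F\subset L^1$ and $f\ge0$, then
\begin{equation}\label{eq:hardy}
J[f-\E f]=-\frac1t\int_0^tf^*\quad\mbox{modulo $F$}.
\end{equation}
So both parts of (1) follow from Proposition~\ref{prop:traces}.

For $q>1$, statement (2) is Hardy's inequality. For $q<1$, put $c_j:=f^*(2^{-j-1})$. Since
$x\mapsto x^q$ is subadditive,
\[
\int_0^1\Big(\frac{R_{|f|}(t)}t\Big)^qdt\le\sum_{i\ge0}2^{-(i+1)(1-q)}\sum_{j\le i}(2^{-j-1}c_j)^q
=\frac1{1-2^{q-1}}\sum_{j\ge0}2^{-j-1}c_j^q .
\]
The last sum is at most $\int_0^1f^*(t/2)^q\,dt$, which is finite for $f\in L^q$.

For (3), the integral of $t^{-1}\int_0^tf^*$ over $(0,1)$ equals $\int_0^1f^*(s)\log(1/s)\,ds$.
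This is finite exactly when $\E(f\log^+f)<\infty$ \cite[Section IV.6]{BS}, which gives the second
claim. For $0<\alpha\le1$, the function $f_\alpha(t):=\alpha t^{-1}(2+\log(1/t))^{-1-\alpha}$ is
decreasing and integrable, and
\[
\frac1t\int_0^tf_\alpha=\frac1{t\,(2+\log(1/t))^\alpha}.
\]
No nontrivial linear combination of these functions is integrable, as the term with the least
$\alpha$ dominates near $0$. By \eqref{eq:hardy}, the classes $[f_\alpha-\E f_\alpha]$ are linearly
independent. Since $L^1(\lambda)$ has cardinality $\cc$, the dimension is $\cc$.
\end{proof}

\section{Congruent families of arbitrary degree}\label{sec:general}

Let $F\subset L^1$ be a symmetric space, and let $V=F$ or $V=F_0$. Put $V_1:=V$ and
$V_m:=F^{(m)}$ for $m\ge2$. The main result of this section is the following.

\begin{theorem}[Classification of congruent families]\label{thm:classif}
For an $n$-linear form $\theta$ on $V(\lambda)$ the following are equivalent.
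\begin{enumerate}
\item $\theta=\Theta_\lambda$ for a congruent family $(\Theta_\mu)$ on $V$.
\item $\theta$ is invariant under the automorphisms of $[0,1]$.
\item There are multitraces $\Phi_\bP$ on $V_{|P_1|}\times\dots\times V_{|P_l|}$ such that
\begin{equation}\label{eq:form}
\theta(f_1,\dots,f_n)=\sum_{\bP\in{\bf Part}(n)}\Phi_\bP(f_{P_1},\dots,f_{P_l}).
\end{equation}
\end{enumerate}
The multitraces are unique, and the family in (1) is given by \eqref{eq:form} on every probability
space. Thus, the space of congruent families of $n$-tensors on $V$ is the algebraic dual of
\begin{equation}\label{eq:coinv}
\bigoplus_{\bP\in{\bf Part}(n)}H(V_{|P_1|})\otimes\dots\otimes H(V_{|P_l|}).
\end{equation}
\end{theorem}

The proof is divided into three lemmas. Call a tuple $(f_1,\dots,f_n)$ {\em $\bP$-separated} if
$f_af_b=0$ whenever $a$ and $b$ lie in different blocks of $\bP$. A tuple which is separated by two
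partitions is separated by their common refinement. Moreover,
\begin{equation}\label{eq:triangular}
\mbox{the $\bP$-term of \eqref{eq:form} vanishes on $\bQ$-separated tuples unless $\bP\le\bQ$,}
\end{equation}
for otherwise some block $P_j$ meets two blocks of $\bQ$, and $f_{P_j}=0$.

The first lemma treats a single block. For positive or continuous forms, factorizations of this
kind are familiar from the theory of orthosymmetric maps on vector lattices \cite{BvR,BLL}. Here
law invariance takes over the role of these hypotheses.

\begin{lemma}\label{lem:block}
Let $\Lambda$ be a law invariant $m$-linear form on $F$ which vanishes on every tuple separated by
a partition with two blocks. Then $\Lambda(f_1,\dots,f_m)=\phi(f_1\cdots f_m)$ for a trace $\phi$
on $F^{(m)}$.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$. Let $A$ be an event. In $\Lambda(f_1,\dots,\one_Af_a,\dots,f_m)$ expand
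every other argument as $\one_Af_b+\one_{A^c}f_b$. All terms containing $\one_{A^c}$ vanish by
hypothesis. The result is $\Lambda(\one_Af_1,\dots,\one_Af_m)$, which does not depend on $a$.
Consequently, Lemma~\ref{lem:swindle} applies with $Z=(f_1,\dots,f_m)$ to
\[
D(h):=\Lambda(hf_1,f_2,\dots,f_m)-\Lambda(f_1,\dots,hf_a,\dots,f_m).
\]
By linearity, any bounded factor $h$ can thus be moved from one argument to the first. If $w\in F$
and $w\ge\max(1,|f_1|,\dots,|f_m|)$, moving the factors $f_a/w$ gives
\begin{equation}\label{eq:move}
\Lambda(f_1,\dots,f_m)=\Lambda(w^{1-m}f_1\cdots f_m,w,\dots,w).
\end{equation}

For $g\in F^{(m)}$ choose $w\in F$ with $w\ge\max(1,|g|^{1/m})$, and put
$\phi(g):=\Lambda(w^{1-m}g,w,\dots,w)$. Applying \eqref{eq:move} to this tuple with any $w'\ge w$ in
$F$ shows that $\phi(g)$ does not depend on $w$. Using a common $w$ for several functions, we see
that $\phi$ is linear. Using $w=\max(1,|g|^{1/m})$, we see that it is a trace. The assertion is now
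\eqref{eq:move}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Theta$ be a law invariant $n$-linear form on $F$ which vanishes on $\bQ$-separated tuples for
all $\bQ<\bP$. Then there is a multitrace $\Phi$ on $F^{(|P_1|)}\times\dots\times F^{(|P_l|)}$ such
that $\Theta(f)=\Phi(f_{P_1},\dots,f_{P_l})$ for all $\bP$-separated $f$.
\end{lemma}

\begin{proof}
Group the arguments into the vectors $x_j:=(f_a)_{a\in P_j}$, and write
$\Theta(f)=\Theta(x_1,\dots,x_l)$. Let $\chi_1,\dots,\chi_l$ be the indicator functions of a
partition into events of probability $1/l$, independent of $f$. For arbitrary $f$ define the
$n$-linear form
\[
\Psi(f):=l^l\,\Theta(\chi_1x_1,\dots,\chi_lx_l).
\]
The law of $(\chi_1x_1,\dots,\chi_lx_l)$ is the average of the laws of the vectors
$(0,\dots,x_j,\dots,0)$. Hence $\Psi(f)$ depends only on the individual laws of $x_1,\dots,x_l$.

Fix $j$ and the laws of the $x_i$, $i\ne j$. Then $\Psi$ is a law invariant multilinear form in
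$x_j$. If $x_j$ is separated by a partition of $P_j$ into two blocks, then
$(\chi_1x_1,\dots,\chi_lx_l)$ is separated by a partition strictly finer than $\bP$, and $\Psi(f)=0$.
By Lemma~\ref{lem:block}, $\Psi$ is a trace of the product $f_{P_j}$. In particular, it does not change
when $x_j$ is replaced by another vector whose product has the same law. Making such replacements one
block at a time, we conclude that
\[
\Psi(f)=\Phi(f_{P_1},\dots,f_{P_l}),
\]
where $\Phi$ depends only on the individual laws of its arguments and is linear in each of them. That
is, $\Phi$ is a multitrace.

Now let $f$ be $\bP$-separated, and expand $\Theta(f)$ by substituting $f_a=\sum_i\chi_if_a$. A term in
which two arguments of the same block receive different factors $\chi_i$ is separated by a partition
strictly finer than $\bP$, so it vanishes. There remain the $l^l$ terms
$\Theta(\chi_{i_1}x_1,\dots,\chi_{i_l}x_l)$. Almost surely, at most one of the vectors $\chi_{i_j}x_j$
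is nonzero. Their joint law is therefore determined by their individual laws, and these do not depend on
$i_1,\dots,i_l$. So each remaining term equals $l^{-l}\Psi(f)$, and $\Theta(f)=\Psi(f)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If the right hand side of \eqref{eq:form} vanishes identically on $V$, then all $\Phi_\bP$ vanish.
\end{lemma}

\begin{proof}
Otherwise, let $\bP$ be minimal with $\Phi_\bP\ne0$, and take any $g_j\in V_{|P_j|}$. We choose
$f_a\in V$ with $f_{P_j}=g_j$. For a singleton block there is nothing to do. For a block of size
$m\ge2$, take independent fair signs $\sigma_1,\dots,\sigma_{m-1}$, independent of $g_j$, and use the
centered variables
\[
\sigma_1|g_j|^{1/m},\;\dots,\;\sigma_{m-1}|g_j|^{1/m},\quad
\sigma_1\cdots\sigma_{m-1}\operatorname{sign}(g_j)\,|g_j|^{1/m}.
\]
Multiply the variables in the block $P_j$ by $\chi_j$, with $\chi_1,\dots,\chi_l$ as in the previous
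proof. The resulting tuple lies in $V$ and is $\bP$-separated. By \eqref{eq:triangular}, minimality and
\eqref{eq:thin},
\[
0=\Phi_\bP(\chi_1g_1,\dots,\chi_lg_l)=l^{-l}\,\Phi_\bP(g_1,\dots,g_l).
\]
Hence $\Phi_\bP=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classif}]
Formula \eqref{eq:form} defines a law invariant family, so (3) implies (1). By
Proposition~\ref{prop:law}, (1) implies (2), and a congruent family is determined by $\Theta_\lambda$.
The uniqueness of the multitraces is Lemma~\ref{lem:unique}.

Assume (2), first with $V=F$. By Proposition~\ref{prop:aut}, $\theta$ extends to a law invariant family
$\Theta$. List the partitions as $\bP_1,\dots,\bP_s$ so that $\bP_i\le\bP_j$ implies $i\le j$. Suppose
that, after subtracting terms of \eqref{eq:form} belonging to $\bP_1,\dots,\bP_{j-1}$, the remainder
vanishes on $\bP_i$-separated tuples for all $i<j$. Lemma~\ref{lem:step} provides a term belonging to
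$\bP_j$ which agrees with the remainder on $\bP_j$-separated tuples. By \eqref{eq:triangular}, this term
vanishes on $\bP_i$-separated tuples for $i<j$. Subtracting it advances the induction. The last partition
has a single block and separates every tuple, so the final remainder is zero. This proves (3).

For $V=F_0$, apply this to the extension \eqref{eq:center}, and restrict to $F_0$ the arguments of the
multitraces which belong to singleton blocks.
\end{proof}

\begin{corollary}\label{cor:tame}
All congruent families of $n$-tensors on $F$ are algebraically generated by the canonical tensors if and
only if $F^{(1)},\dots,F^{(n)}$ are tame. In this case the same holds on $F_0$.
\end{corollary}

\begin{proof}
If these spaces are tame, then by Corollary~\ref{cor:traces} each $\Phi_\bP$ is zero or a multiple of a
product of expectations. The statement on $F_0$ follows by \eqref{eq:center}. If $F^{(m)}$ is not tame, it
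has a nonzero trace $\phi$ which is not a multiple of $\E$. The congruent family
$\phi(f_1\cdots f_m)\,\E f_{m+1}\cdots\E f_n$ is then not a combination of the $\tau^\bP$, by
Lemma~\ref{lem:unique}.
\end{proof}

\begin{example}\label{ex:orlicz}
The exponential Orlicz space $F=L^{\exp}$ consists of all $f$ with $\E e^{c|f|}<\infty$ for some $c>0$, or
equivalently with $f^*(t)\le C\log(e/t)$ for some $C$. So $F^{(m)}$ is described by
$f^*(t)\le C\log^m(e/t)$. It is tame, because
\[
\frac1t\int_0^t\log^m(e/s)\,ds=\int_0^1\big(\log(e/t)+\log(1/u)\big)^m\,du\le C_m\log^m(e/t).
\]
Hence every congruent family on $L^{\exp}$ or $L^{\exp}_0$, of any degree, is algebraically generated by
the canonical tensors. The same is true of $L^\infty$ and $L_0^\infty$.
\end{example}

\section{Congruent families on powers of measures}\label{sec:powers}

We now return to finite measures and to $F=L^k$, where $k=1/r$. By Corollary~\ref{cor:traces} and
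\eqref{eq:split},
\begin{equation}\label{eq:trichotomy}
H(L^{k/m})=\begin{cases}
\R[1]&\mbox{if }m<k,\\
\R[1]\oplus H(L^1_0)&\mbox{if }m=k,\\
0&\mbox{if }m>k,
\end{cases}
\qquad\mbox{and}\qquad\dim H(L^1_0)=\cc .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:classif} separately for each total mass $t$. By \eqref{eq:trichotomy}, partitions with
a block of more than $k$ elements contribute nothing. This proves (1) and (4). For the other partitions, write
\begin{equation}\label{eq:singular}
\Phi_{\bP,t}(g_1,\dots,g_l)=\Phi_{\bP,t}(1,\dots,1)\,\E g_1\cdots\E g_l+\Phi^s_{\bP,t}(g_1,\dots,g_l).
\end{equation}
The first summand contributes a multiple of $\tau^\bP$. The second vanishes whenever $[g_j]=(\E g_j)[1]$ for all
$j$. If no block has exactly $k$ elements, this is always the case, and (2) follows.

By Corollary~\ref{cor:traces}, the second summand also vanishes on bounded arguments, which gives the
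decomposition in (3). It is unique, because a combination of the $\tau^\bP$ is continuous on $L^k$ and bounded
functions are dense. Finally, if $k\in\{1,\dots,n\}$, then the summand of \eqref{eq:coinv} belonging to one block
of size $k$ and $n-k$ singletons has dimension $\cc$. So \eqref{eq:coinv} has dimension $\cc$, and its dual has
dimension $2^\cc$. The canonical families span a finite dimensional subspace of this dual. Allowing an arbitrary
dependence on $t$ leaves the dimension $2^\cc$ of the singular families unchanged.
\end{proof}

By \eqref{eq:center}, the decomposition into a canonical and a singular part also holds on $\Pp^r$. The next two
corollaries describe where the singular part can be seen.

\begin{corollary}\label{cor:singular}
\begin{enumerate}
\item A singular congruent family vanishes on all tuples with $\int|f_a|^k\log^+|f_a|\,d\mu<\infty$ for every $a$.
In particular, its pull-back vanishes on every parametrized measure model whose scores lie in $L^{k'}$ for some
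$k'>k$.
\item Nonzero singular congruent families of $n$-tensors on $\Pp^r$ exist precisely in the following cases: $k=1$;
$k=2$ and $n$ is even; $k\ge3$ is an integer and $n=k$ or $n\ge k+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a block $P$ with $k$ elements we have $|f_P|\le\max_a|f_a|^k$, so $|f_P|\log^+|f_P|$ is integrable under the
assumption in (1). By Corollary~\ref{cor:traces}(3), applied to the positive and negative parts of $f_P$, all
$\Phi^s_{\bP,t}$ in \eqref{eq:singular} vanish on the tuple.

For (2), use \eqref{eq:coinv} with $V=L^k_0$. If $k=1$, the partition into singletons gives an infinite
dimensional summand. If $k>1$, then $H(L^k_0)=0$, so only partitions with $2\le|P_j|\le k$ for all $j$ contribute.
By \eqref{eq:trichotomy}, singular families exist exactly when one of these has a block of size $k$. For $k=2$ this
means that $n$ is even. For integers $k\ge3$ it means that $n-k\ge0$ and $n-k\ne1$, since every integer $\ge2$ is a
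sum of twos and threes.
\end{proof}

In \cite{SAJL}, $\Mm^r(\Om)$ is the positive cone of a Banach lattice $\Ss^r(\Om)$, and a tensor field is required
to give a continuous function when evaluated on continuous vector fields. The canonical tensors have this property.

\begin{corollary}[{\cite[Theorem 1.1]{SAJL}}]\label{cor:continuous}
A congruent family on $\Mm^r$ or $\Pp^r$ which is continuous in this sense is algebraically generated by the
canonical tensors, with coefficients depending continuously on the total mass.
\end{corollary}

\begin{proof}
Let $\Om=[0,1]$, let $\nu_0:=(t\lambda)^r$, and let $Y$ be a tangent vector at $\nu_0$. For $\nu\ne\nu_0$ put
$M:=\|\nu-\nu_0\|^{-1/2}$ and
\[
Y_\nu:=(Y\wedge M\nu)\vee(-M\nu),\qquad Y_{\nu_0}:=Y .
\]
For $\nu\ne\nu_0$ the vector $Y_\nu$ has a bounded score and depends continuously on $\nu$. It lies within $2/M$ of
$(Y\wedge M\nu_0)\vee(-M\nu_0)$, which tends to $Y$ as $M\to\infty$. So $Y_\nu$ is a continuous vector field. On
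$\Pp^r$ we subtract from its score the mean, which is continuous in $\nu$ as well.

Evaluate the singular part on $n$ such fields, and restrict to measures of mass $t$. The result is continuous and
vanishes for $\nu\ne\nu_0$, hence also at $\nu_0$. By Proposition~\ref{prop:law}, the singular part vanishes on all
sample spaces.

By Lemma~\ref{lem:unique} for $F=L^\infty$, the forms $\tau^\bP_\lambda$ are linearly independent on bounded
functions. So each $t^{|\bP|}a_\bP(t)$, where $|\bP|$ is the number of blocks, is a fixed linear combination of
finitely many values $\Theta_{t\lambda}(f_1,\dots,f_n)$ with bounded $f_a$. These values are continuous in $t$,
because $\nu\mapsto f_a\nu$ is a continuous vector field.
\end{proof}

In low degrees we obtain the following versions of the classical theorems.

\begin{corollary}[Chentsov's theorem without continuity]\label{cor:chentsov}
\begin{enumerate}
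\item On $L^k_0$ with $2<k\le\infty$, and on $L_0^{\exp}$, every congruent family of $2$-tensors is a multiple of
the Fisher metric.
\item On $L^2_0$, the congruent families of $2$-tensors are the forms $\phi(f_1f_2)$, where $\phi$ is a trace on
$L^1$. The positive semidefinite ones are multiples of the Fisher metric.
\item On $L^k_0$ with $3<k\le\infty$, and on $L_0^{\exp}$, every congruent family of $3$-tensors is a multiple of
the Amari--Chentsov tensor. On $L^3_0$ they are the forms $\phi(f_1f_2f_3)$, where $\phi$ is a trace on $L^1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all these cases $H(V_1)=0$, so only the partition with one block contributes to \eqref{eq:coinv}. By
\eqref{eq:trichotomy} and Example~\ref{ex:orlicz}, only the last claim in (2) remains. If $0\le g\in L^1$ and
$\sigma$ is an independent fair sign, then $f:=\sigma\sqrt g$ lies in $L^2_0$. Hence $\phi(g)=\Theta(f,f)\ge0$. A
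positive linear functional on $L^1$ is bounded, and $\phi=\phi(1)\E$ on the dense subspace $L^\infty$.
\end{proof}

\begin{corollary}[Campbell's theorem without continuity]
For $r<1/2$, every congruent family of $2$-tensors on $\Mm^r$ has the form
$a(\|\mu\|)\,\tau^2_\mu+b(\|\mu\|)\,\tau^1_\mu\otimes\tau^1_\mu$ with functions $a,b:(0,\infty)\to\R$.
\end{corollary}

This is Theorem~\ref{thm:main}(2) for $n=2$. Infinite sample spaces are essential for these results, even for the
conclusions about finite ones.

\begin{example}\label{ex:hamel}
Let $d:\R\to\R$ be a nonzero additive function with $d(1)=0$. For a probability measure $\mu$ on a finite set put
$\Theta_\mu(f,g):=\sum_id(\mu_i)f_ig_i$. Additivity gives \eqref{eq:congruent} for all congruent kernels between
finite sets. This family vanishes at all rational $\mu$. For $\mu=(p,1-p)$ and $f=(1-p,-p)$, however,
$\Theta_\mu(f,f)=(1-2p)\,d(p)$, which is not identically zero. So it is not a multiple of the Fisher metric. By
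Corollary~\ref{cor:chentsov}, it has no congruent extension to all sample spaces, even with bounded scores.
\end{example}

To illustrate the dependence on the exponent, consider $n=4$. By \eqref{eq:coinv} and \eqref{eq:trichotomy}, the
space of all congruent families of $4$-tensors on $\Pp^{1/k}$ has the following dimension:
\[
\begin{array}{c|cccccc}
 &k=1&1<k<2&k=2&2<k<4&k=4&k>4\\ \hline
\dim&2^{\cc}&0&2^{\cc}&3&2^{\cc}&4
\end{array}
\]
For $k>4$, invariance alone thus yields the four dimensional space found in \cite{SAJL}.

\begin{thebibliography}{99}

\bibitem{AJLS} N. Ay, J. Jost, H.V. L\^e, L. Schwachh\"ofer, Information geometry and sufficient statistics,
Probab. Theory Related Fields 162 (2015), 327--364.

\bibitem{BBM} M. Bauer, M. Bruveris, P.W. Michor, Uniqueness of the Fisher--Rao metric on the space of smooth
densities, Bull. Lond. Math. Soc. 48 (2016), 499--506.

\bibitem{BS} C. Bennett, R. Sharpley, Interpolation of Operators, Academic Press, 1988.

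\bibitem{BLL} Y. Benyamini, S. Lassalle, J.G. Llavona, Homogeneous orthogonally additive polynomials on Banach
lattices, Bull. Lond. Math. Soc. 38 (2006), 459--469.

\bibitem{BBS} A. Ber, M. Borst, F. Sukochev, Full proof of Kwapie\'n's theorem on representing bounded mean zero
functions on $[0,1]$, Studia Math. 259 (2021).

\bibitem{BvR} G. Buskes, A. van Rooij, Almost $f$-algebras: commutativity and the Cauchy--Schwarz inequality,
Positivity 4 (2000), 227--231.

\bibitem{Campbell} L.L. Campbell, An extended \v Cencov characterization of the information metric,
Proc. Amer. Math. Soc. 98 (1986), 135--141.

\bibitem{Chentsov} N.N. Chentsov, Statistical Decision Rules and Optimal Inference, Amer. Math. Soc., 1982.

\bibitem{Dowty} J.G. Dowty, Chentsov's theorem for exponential families, arXiv:1701.08895.

\bibitem{DK} K.J. Dykema, N.J. Kalton, Sums of commutators in ideals and modules of type II factors,
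Ann. Inst. Fourier 55 (2005), 931--971.

\bibitem{FK} T. Figiel, N.J. Kalton, Symmetric linear functionals on function spaces, in: Function Spaces,
Interpolation Theory and Related Topics (Lund, 2000), de Gruyter, 2002, 311--332.

\bibitem{GVZ} P. Galindo, T. Vasylyshyn, A. Zagorodnyuk, The algebra of symmetric analytic functions on $L_\infty$,
Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 743--761.

\bibitem{GGJ} M. Gonz\'alez, R. Gonzalo, J.A. Jaramillo, Symmetric polynomials on rearrangement-invariant function
spaces, J. London Math. Soc. 59 (1999), 681--697.

\bibitem{Kwapien} S. Kwapie\'n, Linear functionals invariant under measure preserving transformations,
Math. Nachr. 119 (1984), 175--179.

\bibitem{Le} H.V. L\^e, The uniqueness of the Fisher metric as information metric, arXiv:1306.1465.

\bibitem{LU} G. Levitina, A. Usachev, Symmetric functionals on simply generated symmetric spaces, arXiv:2404.13870.

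\bibitem{NS} A.S. Nemirovskii, S.M. Semenov, On polynomial approximation of functions on Hilbert space,
Math. USSR-Sb. 21 (1973), 255--277.

\bibitem{PS} G. Pistone, C. Sempi, An infinite-dimensional geometric structure on the space of all the probability
measures equivalent to a given one, Ann. Statist. 23 (1995), 1543--1561.

\bibitem{SAJL} L. Schwachh\"ofer, N. Ay, J. Jost, H.V. L\^e, Congruent families and invariant tensors,
arXiv:1705.11014.

\end{thebibliography}

\end{document}
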